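# Blume-Emery-Griffiths Model in a Random Crystal Field: Continuity of the Inverse Correlation Length and of the Interface Tension in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Blume-Emery-Griffiths model on the square lattice in an independent random crystal field. The field may have any nondegenerate distribution with a finite mean, including the bimodal one. The biquadratic coupling may be positive, zero, or negative down to an explicit threshold. We prove that, at all positive temperatures, the free energy is continuously differentiable, and the inverse correlation length and the interface tension are continuous functions of the parameters. On the whole frontier of the ferromagnetic phase, including the part that is of first order in the pure model, the correlation length diverges and the interface tension vanishes.

## I. Introduction

The Blume-Emery-Griffiths (BEG) model [1] describes spins $S_x=0,\pm1$ with Hamiltonian

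$$
\frac{\mathcal H}{k_BT}=-J\sum_{\langle x,y\rangle}S_xS_y-K\sum_{\langle x,y\rangle}S_x^2S_y^2+\sum_x\Delta_xS_x^2 . \tag{1}
$$

All couplings are measured in units of $k_BT$. For a uniform crystal field the model has first-order transitions, some of which break the spin-flip symmetry and some of which do not.

Hui and Berker [2], following Imry and Wortis [3], argued that in two dimensions disorder removes the second kind and turns the first kind into second-order transitions. Branco [4] obtained this picture for the BEG model from an approximate real-space renormalization group, with the field distribution

$$
\nu=r\,\delta_{-\Delta}+(1-r)\,\delta_{\Delta}. \tag{2}
$$

Negative $K$ was left open there. Simulations for $K=0$ can be found in Ref. [5].

Rigorous work has mostly addressed the first derivatives of the free energy. Aizenman and Wehr [6] proved that the density conjugate to the disorder cannot jump. They treated nonatomic distributions in general, and atomic ones in certain monotone systems. Quantitative versions are due to Dario, Harel and Peled [7] and, for the random-bond Potts model, to Su and Sun [8].

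These theorems do not say that the remaining transition is critical, that is, that its correlation length is infinite. Chayes and Shtengel [9] proved criticality for random-bond ferromagnets at self-dual points, but the present model has no self-duality. For the *pure* Blume-Capel model, Gunaratnam, Krachun and Panagiotis [10] described the transition through crossing probabilities. In particular, they showed that truncated correlations decay exponentially at its discontinuous points.

We work on $\mathbb Z^2$ with independent fields $\Delta_x$ of law $\nu$. Probability and expectation over the fields are written $\mathbb P$ and $\mathbb E$. Let $\mathcal P$ be the set of parameters $\alpha=(J,K,\nu)$ such that

$$
J>0,\qquad e^K\cosh J\ge1,\qquad \int|u|\,d\nu(u)<\infty,\qquad \nu\text{ is not a point mass}. \tag{3}
$$

Laws are compared in the Wasserstein distance $W_1$. Condition (3) includes every $K\ge0$, and every ratio $K/J>-1$ at low enough temperature.

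Let $\langle\cdot\rangle^0$ and $\langle\cdot\rangle^+$ be the infinite-volume states with boundary spins $0$ and $+1$. We consider the quenched pressure $f=\lim|\Lambda|^{-1}\mathbb E\ln Z_\Lambda$, the magnetization $m=\mathbb E\langle S_0\rangle^+$, and

$$
\mu=-\lim_{n\to\infty}\frac1n\,\mathbb E\ln\langle S_0S_{ne_1}\rangle^0,\qquad
\tau=-\lim_{n\to\infty}\frac1n\,\mathbb E\ln\Big\langle e^{-2J\sum_{xy\in\Gamma_n}S_xS_y}\Big\rangle^+ .
$$

Here $\Gamma_n$ is the set of bonds crossed by a straight dual segment of length $n$. Thus $\mu$ is the inverse correlation length. The interface tension $\tau$ is the free energy per unit length of a seam of reversed couplings.

**Theorem.**

**(a)** *At every point of $\mathcal P$, the two states almost surely give the same values to $S_x^2$ and, for neighbors $x,y$, to $S_x^2S_y^2$ and $S_xS_y$. Suppose that $J>0$, $e^K\cosh J>1$ and $\Delta\neq0$. If $\Delta_x=\Delta_0+\Delta\epsilon_x$, where $\epsilon_x$ has a fixed nondegenerate integrable law, then $f$ is $C^1$ in $(J,K,\Delta_0,\Delta)$. For the law (2) with $0<r<1$, it is $C^1$ in $(J,K,\Delta,r)$.*

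**(b)** *The functions $\mu$ and $\tau$ are continuous on $\mathcal P$.*

**(c)** *If $\mu>0$ then $m=0$, and if $\tau>0$ then $m>0$. In either case $m$ is continuous at that point. At every point of the frontier of $\{m>0\}$ in $\mathcal P$ we have $\mu=\tau=0$, and both quantities tend to zero as the point is approached from any direction.*

Part (a) adapts the Aizenman-Wehr argument to the range (3). Parts (b) and (c) are the main results, and we know of no earlier proof of them for this model.

The obstacle is that a boundary condition changes the free energy of a box of side $L$ by an amount of order $L$. This is also the order at which $\mu$ and $\tau$ are defined. We show that, with disorder, its effect on the logarithm of the probability of any interior event is $o(L)$. The idea that uniqueness of the state makes boundary conditions negligible at surface order comes from Bodineau's work on the pure Ising model [11]; see also Ref. [12]. Our proof of this step uses a likelihood ratio and a count of clusters.

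Section II sets up a monotone graphical representation, and Sec. III proves (a). Section IV contains the estimate on boundary conditions. Section V proves (b) and (c). The last section summarizes the results and states what remains unproved.

## II. Random-cluster Representation

Put $n_x=S_x^2$, $t=\tanh J$ and $a=e^K\cosh J-1$. On $\mathcal P$ we have $0<t<1$ and $a\ge0$. The weight of a bond is

$$
e^{JS_xS_y+Kn_xn_y}=(1+a)^{n_xn_y}\big[(1-t)+t(1+S_xS_y)\big]. \tag{4}
$$

Let $\Lambda$ be a rectangle. We merge its exterior into one site $g$, with $S_g=n_g=i\in\{0,1\}$. A variable $\omega_e\in\{0,1\}$ selects the first or the second term in the bracket. The *variables of $\Lambda$* are the $n_x$ with $x\in\Lambda$ and the $\omega_e$ of the bonds with at least one end in $\Lambda$.

A bond $xy$ is *open* if $\omega_{xy}n_xn_y=1$. A dual bond is open if the bond it crosses is not.

Now sum over the signs of the occupied sites. Each open bond forces equal signs and gives a factor 2. Each occupied cluster not containing $g$ gives another factor 2. By Euler's formula the resulting weight is

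$$
W(n,\omega)=2^{c}\prod_{x\in\Lambda}\big(2e^{-\Delta_x}\big)^{n_x}\prod_{xy}(1+a)^{n_xn_y}\,t^{\omega_{xy}}(1-t)^{1-\omega_{xy}}, \tag{5}
$$

where $c$ is the number of independent cycles of open bonds. Let $\phi^i_\Lambda$ be the corresponding probability measure.

This is a variant of the dilute random-cluster model of Refs. [13,14]. We keep the variable $\omega_e$ also on bonds with a vacant end. This makes (5) monotone in the whole range (3), as we now check.

**(P1) Monotonicity.** Opening a bond raises $c$ by the indicator that its ends are already connected. This indicator is increasing. Switching on any single variable, including $n_g$, opens bonds that can be added one at a time. Since $a\ge0$, the resulting increment of $\ln W$ is increasing in all the other variables.

Hence $W$ satisfies the FKG lattice condition. Increasing events are positively correlated, and conditional laws increase with the conditioning [15]. In particular, let $Q\subset\Lambda$ be a rectangle. Given all other variables, the law of the variables of $Q$ lies stochastically between $\phi^0_Q$ and $\phi^1_Q$.

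It follows that $\phi^0_\Lambda$ increases and $\phi^1_\Lambda$ decreases with $\Lambda$. The limits $\phi^0\le\phi^1$ are covariant under the symmetries of the lattice.

**(P2) Local bounds.** Given all other variables, $\omega_e=1$ has probability at least $t$, and $\omega_e=0$ has probability at least $(1-t)/(1+t)=e^{-2J}$. The odds of $n_x=1$ are $e^{-\Delta_x}V_x$. Here $V_x$ is an increasing function of the other variables, with

$$2\le V_x\le16(1+a)^4 .$$

**(P3) Correlations.** Given $(n,\omega)$, signs are constant on clusters. They are independent and uniform, except on the cluster of $g$. Let $x^*,y^*$ be the ends of the dual segment defining $\Gamma_n$. Then, for $x\ne y$,

$$
\langle S_xS_y\rangle^0=\phi^0(x\leftrightarrow y),\qquad
\langle S_0\rangle^+=\phi^1(0\leftrightarrow\infty),\qquad
\Big\langle e^{-2J\sum_{\Gamma_n}S S}\Big\rangle^+=\phi^1(x^*\leftrightarrow y^*). \tag{6}
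$$

For the last identity, note that reversing $J$ on $\Gamma_n$ replaces $1+S_xS_y$ by $1-S_xS_y$ there. The sum over signs is unchanged if every open cycle contains an even number of bonds of $\Gamma_n$, and it vanishes otherwise. The first case occurs exactly when no open cycle separates $x^*$ from $y^*$, that is, when they are dually connected. All three identities pass from finite volume to the limit by (P1).

## III. Bulk Quantities

For $x\in\Lambda$ define

$$
v^i=\phi^i_\Lambda(V_x\mid n_x=0),\qquad I_\Lambda(x)=\ln(v^1/v^0).
$$

The odds of $n_x=1$ under $\phi^i_\Lambda$ are $o^i=e^{-\Delta_x}v^i$. The quantity $I_\Lambda(x)$ is nonnegative, bounded, and independent of $\Delta_x$. As $\Lambda$ grows, it decreases to a translation-covariant limit $I(x)$.

We write $\Lambda_\ell=[-\ell,\ell]^2$ and $d(\ell)=\mathbb E I_{\Lambda_\ell}(0)$.

**Lemma 1.** *If $X=n_x$, or $X=\omega_e$ for a bond $e$ at $x$, then*

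$$0\le\phi^1_\Lambda(X)-\phi^0_\Lambda(X)\le I_\Lambda(x).$$

*Proof.* The lower bound is (P1). For $n_x$ the difference equals $(o^1-o^0)/[(1+o^0)(1+o^1)]$. This is at most $1-o^0/o^1\le I_\Lambda(x)$.

Given $n_x=0$, the variable $\omega_e$ has mean $t$ and is independent of the others. Therefore

$$
\phi^i_\Lambda(\omega_e)=\frac{t+h^i}{1+o^i},\qquad h^i=e^{-\Delta_x}\phi^i_\Lambda(\omega_eV_x\mid n_x=0).
$$

Moreover, $o^i-h^i$ is $(1-t)e^{-\Delta_x}$ times the conditional mean of $V_x$ evaluated at $\omega_e=0$. By (P1) it increases with $i$, so $h^1-h^0\le o^1-o^0$. The difference for $\omega_e$ is thus at most $(o^1-o^0)/(1+o^1)\le I_\Lambda(x)$. ∎

The next lemma is the Aizenman-Wehr argument [6], with a change of measure of the kind used in Ref. [16].

**Lemma 2.** *At every point of $\mathcal P$, $d(\ell)\to0$. Hence $\phi^0=\phi^1=:\phi$ almost surely.*

*Proof.* Let $\Lambda$ be a square of side $L$. Let $R=\ln(Z^1_\Lambda/Z^0_\Lambda)$ be the logarithm of the ratio of the two partition functions. They differ only through the $4L$ boundary bonds, so

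$$|R|\le4L(J+|K|).$$

Up to a term independent of $\Delta_x$,

$$
R=\ln\frac{1+e^{-\Delta_x}v^1}{1+e^{-\Delta_x}v^0}=\int_{\ln v^0}^{\ln v^1}\frac{dy}{1+e^{\Delta_x-y}} .
$$

Choose disjoint compact intervals $F_-<F_+$ of positive $\nu$-measure. Let $\nu_\pm$ be $\nu$ conditioned on $F_\pm$. By (P2), the variable $y$ stays in a fixed compact set. Moving $\Delta_x$ from any point of $F_+$ to any point of $F_-$ therefore raises $R$ by at least $c_0I_\Lambda(x)\ge c_0I(x)$, for some constant $c_0>0$.

For small $z\ge0$, let $\mathbb P_z$ give the fields in $\Lambda$ the law $\nu+z(\nu_--\nu_+)$. The fields outside $\Lambda$ keep the law $\nu$. Then

$$
\frac{d}{dz}\mathbb E_zR\ge c_0\sum_{x\in\Lambda}\mathbb E_zI(x). \tag{7}
$$

Fix $M$. For $z\le M/L$, the density $d\mathbb P_z/d\mathbb P$ has second moment $(1+Cz^2)^{L^2}\le e^{CM^2}$, where $C=1/\nu(F_-)+1/\nu(F_+)$.

By the ergodic theorem, $L^{-2}\sum_{x\in\Lambda}I(x)\to\mathbb EI(0)$ in $L^2(\mathbb P)$. By the Cauchy-Schwarz inequality, its $\mathbb P_z$-mean has the same limit, uniformly in $z\le M/L$. Integrating (7) over $[0,M/L]$ and letting $L\to\infty$ gives

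$$c_0M\,\mathbb EI(0)\le8(J+|K|).$$

Since $M$ is arbitrary, $\mathbb EI(0)=0$. By Lemma 1, the ordered measures $\phi^0\le\phi^1$ have the same one-variable marginals, so they coincide. ∎

For an increasing local function $F$ we now have

$$
\mathbb E\phi(F)=\sup_\Lambda\mathbb E\phi^0_\Lambda(F)=\inf_\Lambda\mathbb E\phi^1_\Lambda(F). \tag{8}
$$

The finite-volume averages are continuous in $\alpha$. Hence $\mathbb E\phi(F)$ is both lower and upper semicontinuous, and so continuous on $\mathcal P$.

*Proof of (a).* By (4), the mean of $\omega_{xy}$ given the spins is

$$t(1-n_xn_y)+\frac{t}{1+t}(n_xn_y+S_xS_y).$$

So $\langle S_xS_y\rangle$ is an affine combination of the means of $\omega_{xy}$ and $n_xn_y$. The first assertion now follows from Lemma 2.

The derivatives of $|\Lambda|^{-1}\mathbb E\ln Z^0_\Lambda$ in $J,K,\Delta_0,\Delta$ and $r$ are, up to signs and constant factors, spatial averages of the disorder means of

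$$
\langle S_xS_y\rangle,\qquad\langle n_xn_y\rangle,\qquad\langle n_x\rangle,\qquad\epsilon_x\langle n_x\rangle,\qquad\ln\frac{1+e^{\Delta}v^0}{1+e^{-\Delta}v^0}.
$$

Suppose $x+\Lambda_\ell\subset\Lambda$. By (P1) and Lemma 1, each of these means differs from its value in the box $x+\Lambda_\ell$ by at most a locally bounded multiple of $d(\ell-1)$. For the fourth one we use that the bound in Lemma 1 is independent of $\epsilon_x$.

The continuous functions $d(\ell)$ decrease to zero. By Dini's theorem they do so locally uniformly in the parameters. The finite-volume derivatives therefore converge locally uniformly, and $f$ is $C^1$. ∎

## IV. Boundary Conditions

Distances are measured in the maximum norm. For a rectangle $Q$, let $Q_k$ be the set of its sites at distance greater than $k$ from the complement of $Q$. Let $B_k=Q_k\setminus Q_{k+1}$ be the outer layer of $Q_k$, and put $|\partial Q|=|B_0|$.

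A *configuration on $Q_k$* consists of the $n_x$ in $Q_k$ and the $\omega_e$ with both ends in $Q_k$.

**Lemma 3.** *Fix $\alpha\in\mathcal P$. There are numbers $\varepsilon(b)\to0$ with the following property. For every rectangle $Q$ with $Q_b\neq\emptyset$, there is a function $\Phi_Q\ge0$ of the fields such that*

$$
\mathbb E\Phi_Q\le\varepsilon(b)\,|\partial Q|,\qquad e^{-\Phi_Q}\phi^0_Q(E)\le\phi^1_Q(E)\le e^{\Phi_Q}\phi^0_Q(E)
$$

*for all events $E$ determined by the configuration on $Q_b$.*

*Proof.* It suffices to treat large $b$. For a configuration $\xi$ on $Q_k$ let

$$\psi_k(\xi)=\ln\frac{\phi^1_Q(\xi)}{\phi^0_Q(\xi)}.$$

Up to a constant, this is the logarithm of the odds of $n_g=1$ given $\xi$. By (P1) it is increasing in $\xi$.

Write $\mathbf 0$ and $\mathbf 1$ for the extreme configurations on $Q_b$, and set

$$\Phi_Q=\psi_b(\mathbf 1)-\psi_b(\mathbf 0).$$

Since $e^{\psi_b}$ has mean one under $\phi^0_Q$, we have $\psi_b(\mathbf 0)\le0\le\psi_b(\mathbf 1)$. Hence $|\psi_b|\le\Phi_Q$, which gives the comparison of probabilities. It remains to bound $\mathbb E\Phi_Q$.

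*Step 1: reduction to one layer.* For $k<b$,

$$
e^{\psi_b(\mathbf 0)}=\phi^0_Q(e^{\psi_k}\mid\mathbf 0),\qquad e^{-\psi_b(\mathbf 1)}=\phi^1_Q(e^{-\psi_k}\mid\mathbf 1).
$$

Couple $\phi^0_Q(\cdot\mid\mathbf 0)$ and $\phi^1_Q(\cdot\mid\mathbf 1)$ monotonically. Let $\mathbf E$ be the expectation in this coupling, and let $\xi\le\xi'$ be the two configurations on $Q_k$. Jensen's inequality gives

$$
\Phi_Q\le\mathbf E\big[\psi_k(\xi')-\psi_k(\xi)\big]. \tag{9}
$$

*Step 2: variation of $\psi_k$.* Let $\pi$ be the partition of $B_k$ given by the clusters of $\xi$, with vacant sites as singletons. Define $\pi'$ in the same way from $\xi'$.

The cycle number $c$ is the sum of two terms. One is the cycle number of $\xi$. The other is that of the remaining open bonds, after the sites in each block of $\pi$ are identified. Up to a constant, therefore, $\psi_k=\ln(Z^1_{\rm out}/Z^0_{\rm out})$. Here $Z^i_{\rm out}$ is the sum over the remaining variables, and it depends on $\xi$ only through $\pi$ and the occupation numbers on $B_k$.

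Merging two blocks multiplies each $Z^i_{\rm out}$ by a factor in $[1,2]$. Occupying a singleton multiplies it by a factor in $[1,(2+2a)^4]$. We pass from $\xi$ to $\xi'$ by first occupying sites and then merging blocks. With $C_1=4\ln(2+2a)$, this gives

$$
\psi_k(\xi')-\psi_k(\xi)\le C_1\Big(\#\{x\in B_k:n_x\ne n_x'\}+|\pi|-|\pi'|\Big).
$$

Fix an integer $\rho\ge2$, and introduce two counts.

- $U_k$ is the number of $x\in B_k$ for which the coupled configurations differ at a site within distance $\rho$ of $x$, or on a bond at such a site.
- $G_k$ is the number of clusters of $\xi$ that meet $B_k$ and have at least $\rho$ sites.

A smaller cluster containing a site of $B_k$ not counted in $U_k$ is also a cluster of $\xi'$. So at most $U_k+G_k$ blocks of $\pi$ fail to be blocks of $\pi'$, and $|\pi|-|\pi'|\le U_k+G_k$. By (9),

$$
\Phi_Q\le C_1\,\mathbf E[2U_k+G_k]. \tag{10}
$$

From now on $b\ge\max(20,12\rho)$ and $b/3\le k\le2b/3$. There are at least $b/4$ such values of $k$.

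*Step 3: local differences.* Put $\ell=\lfloor b/5\rfloor$. If $y$ is within distance $\rho$ of $B_k$, then $y+\Lambda_\ell\subset Q\setminus Q_b$. By (P1) and Lemma 1, each of the five variables at $y$ differs in the coupling with probability at most $I_{y+\Lambda_\ell}(y)$. Thus

$$
\mathbb E\,\mathbf EU_k\le5(2\rho+1)^2d(\ell)\,|\partial Q|. \tag{11}
$$

*Step 4: large clusters.* Fix an integer $M$. At most $|\partial Q|/M$ clusters of $\xi$ have more than $M$ sites in $B_k$. Let $G_k'$ count the other clusters contributing to $G_k$.

Each of these clusters is an end of at most $4M$ bonds leaving $Q_k$. By (P2), given $\xi$, all these bonds have $\omega_e=0$ with probability at least $e^{-8JM}$. In that case the cluster is a complete cluster of the lower configuration on $Q$, and $B_k$ is the outermost layer it meets.

Clusters sealed in this way are distinct, also for different $k$. Each contains at least $\rho$ sites within distance $\rho$ of $B_k$. All these sites lie in $Q\setminus Q_b$, which has at most $b|\partial Q|$ sites. Consequently

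$$
e^{-8JM}\sum_k\mathbf EG_k'\le\frac{b\,|\partial Q|}{\rho}. \tag{12}
$$

Average (10) over $k$ and use (11) and (12). We obtain

$$
\frac{\mathbb E\Phi_Q}{|\partial Q|}\le C_1\Big[10(2\rho+1)^2\,d(\lfloor b/5\rfloor)+\frac1M+\frac{4e^{8JM}}{\rho}\Big].
$$

Let $b\to\infty$, using Lemma 2, then $\rho\to\infty$, and finally $M\to\infty$. ∎

## V. Correlation Length and Interface Tension

We treat $\mu$ and $\tau$ together and write $\kappa$ for either one.

- For $\kappa=\mu$, a *path* is an open path, and $\phi^\sharp=\phi^1$, $\phi^\flat=\phi^0$.
- For $\kappa=\tau$, a *path* is an open dual path, and $\phi^\sharp=\phi^0$, $\phi^\flat=\phi^1$. The dual site $x+(\frac12,\frac12)$ is labelled by $x$.

In both cases $\sharp$ is the boundary condition most favorable to paths, and $\flat$ is the least favorable.

### A. Upper semicontinuity

Let $D(x,y)=-\ln\phi(x\leftrightarrow y)$. By the FKG inequality, $D$ satisfies the triangle inequality. By (P2), for neighbors $x,y$,

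$$
D(x,y)\le C+|\Delta_x|+|\Delta_y|. \tag{13}
$$

Kingman's subadditive ergodic theorem [17] gives, for $w\in\mathbb Z^2$,

$$
\frac{D(0,sw)}{s}\longrightarrow\kappa(w)=\inf_{s\ge1}\frac{\mathbb ED(0,sw)}{s}\qquad\text{almost surely and in }L^1. \tag{14}
$$

By (6), the limits defining $\mu$ and $\tau$ exist, and $\kappa(e_1)=\kappa$.

The function $\kappa(w)$ is homogeneous, subadditive, and invariant under lattice symmetries. Adding $w$ to its mirror image in a coordinate axis shows that

$$
\kappa(w)\ge\kappa\,\|w\|_\infty . \tag{15}
$$

By monotone convergence, $\kappa$ is the infimum over $s$ and $\Lambda$ of

$$-s^{-1}\,\mathbb E\ln\phi^\flat_\Lambda(0\leftrightarrow se_1).$$

The logarithm is Lipschitz in the fields, and locally Lipschitz in $J,K$ uniformly in the fields. Each of these functions is therefore continuous on $\mathcal P$, and $\kappa$ is upper semicontinuous.

### B. Good cells

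Fix $\alpha_0\in\mathcal P$ with $\kappa_0=\kappa(\alpha_0)>0$. Take integers $N\ge10$ and $s\ge2$, put $L=Ns$, and tile the lattice by $L\times L$ *cells* with corners in $L\mathbb Z^2$.

Two rectangles are attached to each cell. Its *block* is the $3\times3$ array of cells centered on it. Its *column* consists of the cell and its upper and lower neighbors.

For either rectangle $Q$, let $X_Q$ be the event that $Q_s$ contains a path of diameter at least $(N-3)s$. This event is determined by the configuration on $Q_{s-1}$.

**Lemma 4.** *There is a constant $C_3$, depending only on $\alpha_0$, such that for fixed $N$ and $\lambda=(\kappa_0N-C_3)s$,*

$$
\mathbb P\big(\phi^\sharp_Q(X_Q)<e^{-\lambda}\big)\to1\qquad\text{as }s\to\infty,
$$

*at the parameter $\alpha_0$.*

*Proof.* The number of points of $s\mathbb Z^2$ in $Q$ does not depend on $s$. The following three statements hold with probability tending to one.

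1. For all $x',y'\in s\mathbb Z^2\cap Q$, we have $D(x',y')\ge\kappa_0\|x'-y'\|_\infty-s$. This follows from (14), (15) and stationarity.
2. Along each segment joining two adjacent points of $s\mathbb Z^2\cap Q$, the sum of $D$ over consecutive sites is at most $C_2s$. This follows from (13) and the law of large numbers, with $C_2$ depending only on $\alpha_0$.
3. $\Phi_Q\le s$. This follows from Lemma 3 with $b=s-1$ and Markov's inequality, since $|\partial Q|\le12Ns$.

A path realizing $X_Q$ contains sites $x,y$ on two parallel lines of the grid $s\mathbb Z^2$ that are at least $(N-5)s$ apart. Slide these sites along their lines to adjacent grid points $x',y'$. Statements 1 and 2 give

$$D(x,y)\ge\big[\kappa_0(N-5)-1-2C_2\big]s .$$

By Lemma 3 and (P1), $\phi^\sharp_Q(X_Q)\le e^{\Phi_Q}\phi^\flat_Q(X_Q)\le e^{s}\phi(X_Q)$. Summing over $x,y$, we find

$$
\phi^\sharp_Q(X_Q)\le e^{s}\,|Q|^2\,e^{-[\kappa_0(N-5)-1-2C_2]s}.
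$$

For large $s$ we have $|Q|^2<e^s$. So we may take $C_3=5\kappa_0+2C_2+3$. ∎

A cell is *good* if $\phi^\sharp_Q(X_Q)<e^{-\lambda}$ for both of its rectangles, and *bad* otherwise. This depends only on the fields in its block. The cells fall into nine classes modulo 3. Within a class the blocks are disjoint, so the cells are good independently.

An *animal of size $k$* is a connected set of $k$ cells, all within $k$ cells of the one containing the origin. There are at most $A^k$ such animals, for an absolute constant $A\ge2$.

We choose the constants in the following order.

- Take $N>C_3/\kappa_0$, and put $\theta=1/(20N)$.
- Take $\delta>0$ with $2A\,\delta^{\theta/9}\le1/2$.
- Take $s$ so large that $\lambda\ge110\ln A$ and, at $\alpha_0$, a cell is bad with probability less than $\delta$.

Being good is an open condition on $J$, $K$ and finitely many fields. With $N$, $s$ and $\lambda$ fixed, the probability of a bad cell therefore stays below $\delta$ in a neighborhood $\mathcal U$ of $\alpha_0$. All the estimates below hold uniformly in $\mathcal U$.

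Let $T_k$ be the event that every animal of size $k$ contains at most $\theta k$ bad cells. Choosing the animal, its bad cells, and their most numerous class, we get

$$
\mathbb P(T_k^c)\le A^k\,2^k\,\delta^{\theta k/9}\le2^{-k}. \tag{16}
$$

For pairwise disjoint rectangles, repeated use of (P1) gives

$$
\phi\Big(\bigcap_Q X_Q\Big)\le\prod_Q\phi^\sharp_Q(X_Q). \tag{17}
$$

Let $Y_k$ be the event that, for some animal of size $k$, $X_Q$ occurs in the block of every one of its cells. On $T_k$, each such animal has at least $k/10$ good cells in a single class. By (17) and (16),

$$
\phi(Y_k)\le A^ke^{-\lambda k/10}\le e^{-\lambda k/11}\ \text{ on }T_k,\qquad
\mathbb E\phi(Y_k)\le2^{-k}+e^{-\lambda k/11}. \tag{18}
$$

A cluster that meets at least ten cells is not contained in any block. It therefore produces $X_Q$ in the block of each cell it meets. In particular, if the cluster of the origin meets at least $k\ge10$ cells, then $Y_k$ occurs.

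### C. Lower semicontinuity

Let $\alpha\in\mathcal U$. By (16) and the Borel-Cantelli lemma, almost surely $T_k$ holds for all large $k$. Let $j$ be large and consider the event $0\leftrightarrow jLe_1$.

If the cluster of the origin meets at least $20j$ cells, then $Y_{20j}$ occurs. By (18), this has probability at most $e^{-\lambda j}$.

Otherwise the cells it meets form an animal of size $k$, with $j\le k<20j$. The connecting path crosses each of $j$ vertical strips of cells. In each strip, remove a margin of width $s$ on both sides, and take a piece of the path that crosses what is left. Let $Q$ be the column of the cell where this piece starts.

Either the piece stays in $Q_s$, or it travels a vertical distance of at least $L-s$ before leaving $Q_s$. In both cases $X_Q$ occurs. We thus find $j$ cells of the animal, one in each strip, whose columns are disjoint and all realize $X_Q$.

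At most $\theta k\le j/N$ of these cells are bad. The animal and the cells can be chosen in at most $\sum_{k<20j}A^k2^k\le(2A)^{20j}$ ways. By (17),

$$
\phi(0\leftrightarrow jLe_1)\le e^{-\lambda j}+(2A)^{20j}e^{-\lambda j(1-1/N)} .
$$

Letting $j\to\infty$ and using (14), we obtain, for all $\alpha\in\mathcal U$,

$$
\kappa(\alpha)\ge\Big(\kappa_0-\frac{C_3}{N}\Big)\Big(1-\frac1N\Big)-\frac{20\ln(2A)}{Ns}.
$$

Since $N$ can be taken arbitrarily large, $\kappa$ is lower semicontinuous at $\alpha_0$. At points where $\kappa=0$ this property is trivial. Together with Sec. V A, this proves (b). ∎

### D. The frontier of the ordered phase

By (6) and Lemma 2, $m=\mathbb E\phi(0\leftrightarrow\infty)$.

Suppose that $\mu(\alpha_0)>0$. Then, throughout $\mathcal U$, we have $m\le\mathbb E\phi(Y_k)$ for every $k\ge10$. By (18), $m$ vanishes on $\mathcal U$.

Suppose that $\tau(\alpha_0)>0$. Consider an open dual circuit that surrounds the origin and reaches distance $R\ge10L$ from it. The cells it meets form an animal of some size $k\ge R/L$, so $Y_k$ occurs. By (18), the averaged probability that such a circuit exists is at most

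$$
\eta(R)=\sum_{k\ge R/L}\big(2^{-k}+e^{-\lambda k/11}\big),
$$

which tends to zero as $R\to\infty$.

If no site of $\Lambda_R$ is connected to infinity, such a circuit exists. For large $R$, therefore, $\phi(\Lambda_R\leftrightarrow\infty)>0$ with positive $\mathbb P$-probability. By (P2), all bonds of $\Lambda_R$ are open with positive probability. The FKG inequality then gives $m>0$.

A finite cluster of the origin that reaches $\partial\Lambda_R$ is also surrounded by such a circuit. Hence, on $\mathcal U$,

$$
0\le\mathbb E\phi(0\leftrightarrow\partial\Lambda_R)-m\le\eta(R).
$$

By (8), $m$ is a uniform limit of continuous functions on $\mathcal U$, so it is continuous there.

Finally, take a point of the frontier of $\{m>0\}$. It is a limit of points with $m>0$, at which $\mu=0$. It is also a limit of points with $m=0$, at which $\tau=0$. By (b), both $\mu$ and $\tau$ vanish at this point and tend to zero as it is approached. This proves (c). ∎

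## VI. Summary

We have shown that an arbitrarily weak random crystal field makes the following quantities continuous in the square-lattice BEG model: the first derivatives of the free energy, the inverse correlation length, and the interface tension. The result holds at every positive temperature in the range (3), for atomic as well as continuous field distributions.

In particular, none of these quantities can jump between two disordered phases or between two ordered phases. Wherever ferromagnetic order sets in, there is no latent heat and no jump in density, the correlation length diverges, and the interface tension vanishes. In this sense the transition is of second order, as predicted in Refs. [2,4].

The theorem covers all the ratios $K/J$ considered in Ref. [4], and part of the negative-$K$ region left open there. Giving the state $S=0$ a degeneracy $p$ only shifts all fields by $\ln p$, so the degenerate model is covered as well.

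Some parts of the predicted picture are not proved here. We show that the magnetization can be discontinuous only at points where $\mu=\tau=0$, but we do not show that it vanishes at those points. Nor do we show that this critical set has empty interior, or identify its universality class. For $e^K\cosh J<1$ the weight (5) is no longer monotone, and the method does not apply.

## References

1. M. Blume, V. J. Emery, and R. B. Griffiths, Phys. Rev. A **4**, 1071 (1971).
2. K. Hui and A. N. Berker, Phys. Rev. Lett. **62**, 2507 (1989).
3. Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979).
4. N. S. Branco, *Blume-Emery-Griffiths model in a random crystal field*, arXiv:cond-mat/9904082.
5. E. Vatansever *et al.*, *Ising universality in the two-dimensional Blume-Capel model with quenched random crystal field*, arXiv:2012.02437.
6. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
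7. P. Dario, M. Harel, and R. Peled, *Quantitative disorder effects in low-dimensional spin systems*, Commun. Math. Phys. (2024).
8. Z.-Y. Su and X. Sun, *The rounding length of the planar random-bond Potts model*, arXiv:2612.07742.
9. L. Chayes and K. Shtengel, Commun. Math. Phys. **204**, 353 (1999).
10. T. S. Gunaratnam, D. Krachun, and C. Panagiotis, *Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$*, arXiv:2210.13394.
11. T. Bodineau, Probab. Theory Relat. Fields **132**, 83 (2005).
12. F. Severo, *Slab percolation for the Ising model revisited*, Electron. Commun. Probab. (2024).
13. M. B. Bouabci and C. E. I. Carneiro, J. Stat. Phys. **100**, 805 (2000).
14. B. T. Graham and G. R. Grimmett, *Random-cluster representation of the Blume-Capel model*, arXiv:math/0512523.
15. G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chap. 2.
16. J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
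17. J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).
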